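\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pb}{\mathbb{P}^{(B)}}
\newcommand{\px}{\mathbb{P}^{(X)}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Lb}{\overline{\Lambda}}

\begin{document}

\title{A dichotomy for eternal additive coalescents\\ with a Brownian component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two extreme eternal additive coalescents, one of which has a Brownian component, have either equivalent or mutually singular laws when they are observed from a finite time onwards, and we give an integral test which decides between the two cases. In particular, the coalescent with parameters $(\sigma,\theta)$ is equivalent to the standard one if and only if $\sigma=1$ and $\sum_j j\theta_j^3<\infty$. The same test applies to the coalescents built from L\'evy processes.
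\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification. } 60 J 25, 60 G 09, 60 G 30.

\section{Introduction}

An additive coalescent is a Markov process of clusters in which two clusters with masses $x$ and $y$ merge at rate $x+y$. We take the total mass equal to 1, so that the state space is
$$\mathcal{S}=\Big\{\bx=(x_i)_{i\ge1}:\ x_1\ge x_2\ge\dots\ge0,\ \sum_i x_i=1\Big\},$$
with the $\ell^1$ distance. Evans and Pitman \cite{EP} constructed the process on this space. They also found a first \emph{eternal} version, that is, one indexed by the whole real line. It is known as the standard additive coalescent, and Aldous and Pitman \cite{AP98} obtained it by fragmenting the Brownian continuum random tree and reversing time.

The extreme eternal versions were classified by Aldous and Pitman \cite{AP00}. We shall use the description of Bertoin \cite{Be}. Let $\sigma\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ be such that $\sum\theta_j^2<\infty$, and such that $\sigma>0$ or $\sum\theta_j=\infty$. From a Brownian bridge $\beta$ and uniform variables $V_j$ on $[0,1]$, all independent, form
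\begin{equation}\label{bridge}
b(s)=\sigma\beta(s)+\sum_j\theta_j(\un_{\{V_j\le s\}}-s),\qquad 0\le s\le 1.
\end{equation}
The series converges uniformly a.s.\ \cite{Kal}. Extend $b$ to $\RR$ with period 1, let $s_0\in[0,1[$ be the location of its minimum, and let $\varepsilon(s)=b(s_0+s)-b(s_0)$ be its Vervaat transform. Denote by $F(t)$ the ranked lengths of the constancy intervals of $s\mapsto\sup_{0\le u\le s}(tu-\varepsilon(u))$ on $[0,1]$, and by $\PP^{\sigma,\theta}$ the law of $(F(t),t\ge0)$. Then $F(t)\in\mathcal S$ and $(F(e^{-t}),t\in\RR)$ is an extreme eternal additive coalescent. Apart from the constant process, there are no others. We do not impose $\sigma^2+\sum\theta_j^2=1$, so time translations are included: multiplying $\sigma$, $\theta$ and $t$ by the same constant does not change $F(t)$. The standard coalescent corresponds to $\pb:=\PP^{1,0}$.

Miermont \cite{Mi} took for $\varepsilon$ the normalized excursion below the supremum of a L\'evy process $X$ with no positive jumps or, equivalently, took for $-b$ the bridge of $X$ from 0 to 0. The resulting law $\px$ is a mixture of the laws $\PP^{\sigma,\theta}$. In this paper $X$ has a Brownian coefficient $\sigma>0$ and a mean $\EE(X_1)\in[0,\infty[$. We write $q_z$ for the density of $X_z$, and $p_z$ for the density of $B_z$, where $B$ is a standard Brownian motion.

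Basdevant \cite{Ba} compared $\px$ with $\pb$ on the sigma-field $\mathcal F_t$ generated by $(F(s),s\le t)$. Her Theorem 1.1 concerns $X_s=B_s-\Gamma_s+cs$, where $\Gamma$ is a driftless subordinator independent of $B$ and $\EE(\Gamma_1)\le c<\infty$. It states that $\px$ has on $\mathcal F_t$ the density
\begin{equation}\label{basd}
e^{tc}\,\frac{p_1(0)}{q_1(0)}\prod_i\frac{q_{x_i}(-tx_i)}{p_{x_i}(-tx_i)},\qquad \bx=F(t),
\end{equation}
with respect to $\pb$. She proved that the two laws are equivalent when the Laplace exponent of $\Gamma$ is $o(\lambda^{1-\delta})$ at infinity for some $\delta>0$. She also asked whether more L\'evy processes could be allowed, and observed that changing the Brownian coefficient leads to singular laws.

We give here the exact range of absolute continuity. Our result also covers the extreme coalescents, and the reference law need not be the standard one. We say that $\px$ has \emph{characteristics} $(\sigma,\Lambda)$, where $\Lambda$ is the L\'evy measure of $-X$, and that $\PP^{\sigma,\theta}$ has characteristics $(\sigma,\Lambda)$ with $\Lambda=\sum_{j:\theta_j>0}\delta_{\theta_j}$. We set $\Lb(a)=\Lambda(]a,\infty[)$ and, when $\sigma>0$,
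$$\kappa_{\sigma,\Lambda}(z)=\frac1{2\pi}\int_\RR\exp\Big(-\frac{z\sigma^2u^2}{2}+z\int(e^{iua}-1-iua)\Lambda(da)\Big)du,\qquad z>0.$$
This is the density at 0, at time $z$, of the centered L\'evy process with these characteristics.

\begin{theo}\label{main}
Let $t>0$. Let each of $\PP$ and $\PP'$ be of the form $\PP^{\sigma,\theta}$ or $\px$, with respective characteristics $(\sigma,\Lambda)$ and $(\sigma',\Lambda')$.
\begin{enumerate}
\item Suppose that $\sigma'>0$. Then $\PP$ and $\PP'$ are equivalent on $\mathcal F_t$ if
\begin{equation}\label{test}
\sigma=\sigma'\quad\mbox{and}\quad\int_0^1\big(\kappa_{\sigma,\Lambda}(z)-\kappa_{\sigma,\Lambda'}(z)\big)^2\frac{dz}{\sqrt z}<\infty,
\end{equation}
and they are mutually singular on $\mathcal F_t$ otherwise.
\item The laws $\PP$ and $\pb$ are equivalent on $\mathcal F_t$ if
\begin{equation}\label{testB}
\sigma=1\quad\mbox{and}\quad\int_0^1a^2\,\Lb(a)^2\,da<\infty,
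\end{equation}
and they are mutually singular on $\mathcal F_t$ otherwise. For $\PP=\PP^{\sigma,\theta}$, this condition reads
$$\sigma=1\quad\mbox{and}\quad\sum_j j\,\theta_j^3<\infty.$$
\item If $\PP=\px$ and (\ref{testB}) holds, the density of $\px$ with respect to $\pb$ on $\mathcal F_t$ is the following almost sure limit, where $\bx=F(t)$:
\begin{equation}\label{density}
\frac{p_1(0)}{q_1(0)}\lim_{n\to\infty}\exp\Big(t\int_{1/n}^\infty\frac{p_z(-tz)-q_z(-tz)}{z}\,dz\Big)\prod_{x_i>1/n}\frac{q_{x_i}(-tx_i)}{p_{x_i}(-tx_i)}.
\end{equation}
\end{enumerate}
\end{theo}

If the jumps of $X$ are those of a subordinator, then $a\Lb(a)$ is bounded near 0. So all the laws considered in \cite{Ba} are equivalent to $\pb$ on $\mathcal F_t$, with no condition on the Laplace exponent. Jumps of unbounded variation are allowed as well. If $X$ is the sum of $B$ and an independent centered stable process of index $\alpha\in]1,2[$ with no positive jumps, we get equivalence for $\alpha<3/2$ and singularity for $\alpha\ge3/2$. The same threshold holds for $\PP^{1,\theta}$ with $\theta_j=j^{-1/\alpha}$. The theorem does not compare two coalescents which both have $\sigma=0$.

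For two L\'evy processes, the proof combines the formulas of \cite{Mi,Ba} with Kakutani's theorem. An extreme coalescent comes with no such Poissonian description, and most of the work consists in showing that it is equivalent to the L\'evy coalescent with the same characteristics. For this we bound, in total variation, the effect of changing one $\theta_j$. The bound is strong enough to let us replace the whole sequence $\theta$ by a Poisson sample of it.

\medskip

Section 2 contains the proof of the theorem. Section 3 deals with arbitrary mixtures of extreme laws. We find there a sharp necessary condition for absolute continuity, and we show that a mixture of laws singular to $\pb$ can be equivalent to $\pb$.

\section{Proof of Theorem \ref{main}}

We fix $t>0$ and write $\PP_t$ for the law of $F(t)$ under $\PP$. As noted in \cite{Ba}, all our coalescents share one semigroup, so the conditional law of $(F(s),s\le t)$ given $F(t)$ is always the same. It is therefore enough to compare the laws $\PP_t$. Until Section \ref{sigma} all Brownian coefficients are equal to 1, and we write $\PP^\theta=\PP^{1,\theta}$. The letter $C$ denotes finite positive constants which may change from line to line.

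\subsection{The case of L\'evy processes}

Write $X=B+Z$, where $Z$ is independent of $B$ and has no Brownian part. Then $q_z(u)=\EE(p_z(u-Z_z))$ is positive and continuous. We recall two facts from \cite{Mi}.

The first one is the mixture representation. Conditioning on $X_1=0$ weights the law of $Z$ by $p_1(Z_1)/q_1(0)$, and turns $X_s$ into $Z_s-sZ_1$ plus an independent Brownian bridge. Hence, if $\Delta$ is the ranked sequence of the jumps of $-Z$ on $[0,1]$,
\begin{equation}\label{mixture}
q_1(0)\,\px_t=\EE\big(p_1(Z_1)\,\PP_t^{\Delta}\big).
\end{equation}

The second one is the law of $F(t)$. For a function $\rho>0$ on $]0,\infty[$, let $\Pi_\rho$ be the law of the Poisson point process with intensity $\rho(z)dz$, and let $T$ be the sum of the points. The function
$$\rho_X(z)=\frac tz\,q_z(-tz)$$
is the L\'evy density of a subordinator, and under $\Pi_{\rho_X}$ the variable $T$ has density $f(z)=\frac tzq_z(t-tz)$. The law $\px_t$ is that of the ranked points given $T=1$. Precisely, by \cite{PPY}, the first $n$ fragments in size-biased order have the density
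\begin{equation}\label{sb}
\frac{f(1-x_1-\dots-x_n)}{f(1)}\prod_{i=1}^n\frac{x_i\rho_X(x_i)}{1-x_1-\dots-x_{i-1}},
\end{equation}
as computed in \cite[Section 2.1]{Ba}. (The case of zero mean reduces to that of positive mean by an Esscher transform, which changes neither the bridge nor (\ref{sb}).) We begin by removing the conditioning.

\begin{lemma}\label{rep}
On $\{T<1\}$, let $\iota$ be the map which adds the point $1-T$ to the configuration and ranks the result. For every Borel set $E\subset\mathcal S$,
$$\px_t(E)=\int_{\{T<1,\ \iota\in E\}}\frac{(1-T)\rho_X(1-T)}{t\,q_1(0)}\,d\Pi_{\rho_X}.$$
\end{lemma}

\begin{proof}
By the Palm formula, $T$ and the first $n-1$ points $y_1,\dots,y_{n-1}$ in size-biased order have under $\Pi_{\rho_X}$ the joint density
$$f(T-y_1-\dots-y_{n-1})\prod_{i=1}^{n-1}\frac{y_i\rho_X(y_i)}{T-y_1-\dots-y_{i-1}}.$$
Multiply by $(1-T)\rho_X(1-T)/f(1)$, where $f(1)=tq_1(0)$, and set $x_1=1-T$ and $x_{i+1}=y_i$. The result is (\ref{sb}), for every $n$.
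\end{proof}

We next study $\rho_X$ near 0. Let $Z^0_z=Z_z-z\EE(X_1)$, and set
$$\gamma_\Lambda(z)=1-\EE\exp\Big(-\frac{(Z_z^0)^2}{2z}\Big),\qquad v(z)=\int (a^2\wedge z)\,\Lambda(da).$$
Then $\kappa_{1,\Lambda}(z)=\EE(p_z(Z^0_z))=(1-\gamma_\Lambda(z))/\sqrt{2\pi z}$. Since $\|p_z'\|_\infty\le1/z$, this quantity differs from $q_z(-tz)$ by at most $t+\EE(X_1)$. Thus
\begin{equation}\label{rho}
\rho_X(z)=\frac{t}{\sqrt{2\pi z^3}}\big(1-\gamma_\Lambda(z)+O(\sqrt z)\big),\qquad 0<z\le1.
\end{equation}

\begin{lemma}\label{gamma}
For $z$ small enough, $v(z)/4\le\gamma_\Lambda(z)\le C(v(z)+z)$. In particular $\gamma_\Lambda(z)\to0$ as $z\to0$.
\end{lemma}

\begin{proof}
By dominated convergence, $v(z)\to0$. A jump of size larger than $\sqrt z$ occurs before time $z$ with probability at most $z\Lb(\sqrt z)$. If there is none, $Z_z^0$ is the compensated sum of the small jumps plus $z\int_{a>\sqrt z}a\Lambda(da)$. So
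$$\gamma_\Lambda(z)\le z\Lb(\sqrt z)+\frac12\int_{a\le\sqrt z}a^2\Lambda(da)+\frac z2\Big(\int_{a>\sqrt z}a\Lambda(da)\Big)^2.$$
By the Cauchy--Schwarz inequality, the last square is at most
$$2\Lb(\sqrt z)\int_{a\le1}a^2\Lambda(da)+2\Big(\int_{a>1}a\Lambda(da)\Big)^2,$$
which gives the upper bound.

Let $G$ be an independent standard Gaussian variable, and let $U=z\int(1-\cos(Ga/\sqrt z))\Lambda(da)$. Bounding the characteristic function of $Z^0_z$ by its modulus, we get
$$1-\gamma_\Lambda(z)=\EE\big(e^{iGZ_z^0/\sqrt z}\big)\le\EE(e^{-U}).$$
Now $0\le U\le(2+G^2)v(z)$ and $\EE(U)=z\int(1-e^{-a^2/2z})\Lambda(da)\ge v(z)/3$. Hence $\gamma_\Lambda(z)\ge\EE(U)-\EE(U^2)/2\ge v(z)/3-Cv(z)^2$.
\end{proof}

We shall use the classical dichotomy for Poisson processes (see \cite[Section 33]{Sa}), in the following form. Let $\rho,\rho'$ be positive and integrable away from 0, and set
$$L_n=\exp\Big(\int_{1/n}^\infty(\rho'-\rho)\,dz\Big)\prod_{x_i>1/n}\frac{\rho(x_i)}{\rho'(x_i)}.$$
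If $\int(\sqrt\rho-\sqrt{\rho'})^2dz<\infty$, then $\Pi_\rho\sim\Pi_{\rho'}$ and $L_n\to d\Pi_\rho/d\Pi_{\rho'}$ a.s. Otherwise $L_n\to0$ $\Pi_{\rho'}$-a.s.\ and $L_n\to\infty$ $\Pi_\rho$-a.s. This is Kakutani's theorem \cite{Kak} for the independent restrictions to $]1,\infty[$ and to the intervals $]\frac1{n+1},\frac1n]$, since the Hellinger affinity on a set $I$ is $\exp(-\frac12\int_I(\sqrt\rho-\sqrt{\rho'})^2dz)$.

\begin{prop}\label{levy}
Theorem \ref{main} holds when $\PP=\px$, $\PP'=\PP^{(X')}$ and $\sigma=\sigma'=1$.
\end{prop}

\begin{proof}
Take $\rho=\rho_X$ and $\rho'=\rho_{X'}$. By (\ref{rho}) and Lemma \ref{gamma}, both are comparable to $z^{-3/2}$ on $]0,1]$. So $(\sqrt\rho-\sqrt{\rho'})^2$ is comparable there to
$$z^{3/2}(\rho-\rho')^2=t^2z^{-1/2}\big(\kappa_{1,\Lambda}-\kappa_{1,\Lambda'}+O(1)\big)^2,$$
and it is integrable if and only if (\ref{test}) holds. In that case the Poisson laws are equivalent, and so are $\PP_t$ and $\PP'_t$, because the weight in Lemma \ref{rep} is positive. In the other case, note that the events $\{L_n\to0\}$ and $\{L_n\to\infty\}$ are not affected by the addition of a point. By Lemma \ref{rep} they carry $\PP_t'$ and $\PP_t$ respectively. This proves the first statement.

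Take now $X'=B$. By Lemma \ref{gamma}, (\ref{test}) means that $\int_0^1v(z)^2z^{-3/2}dz$ is finite, that is, $\int_0^1(v(r^2)/r)^2dr<\infty$. We have
$$\frac{v(r^2)}r=\frac1r\int_0^r2a\Lb(a)\,da\ \ge\ r\Lb(r).$$
The inequality shows that (\ref{test}) implies (\ref{testB}), and Hardy's inequality in $L^2$ gives the converse.

Finally, under (\ref{testB}), let $L=\lim L_n$. On $\{T<1\}$ we have $\rho_X(1-T)\,L=\rho_B(1-T)\,L\circ\iota$. Lemma \ref{rep}, applied to $X$ and to $B$, then gives $d\px_t/d\pb_t=L\,p_1(0)/q_1(0)$, which is (\ref{density}).
\end{proof}

\subsection{Bridges with finitely many jumps}

The law $\PP^\theta$ depends neither on the order of the terms of $\theta$ nor on its zero terms, so we allow unranked sequences. In this section $\theta=(\theta_1,\dots,\theta_J)$ is finite and $A=\sum_j\theta_j$. Given $\bx\in\mathcal S$, we throw each $\theta_j$ independently into the $i$-th fragment with probability $x_i$. We call $\Theta_i$ the sum received by the $i$-th fragment, and $\EE_\bx$ the expectation over this allocation.

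\begin{lemma}\label{finite}
The density of $\PP_t^\theta$ with respect to $\pb_t$ is $\EE_\bx(D_\theta)$, where
$$D_\theta=\exp\Big(tA+\frac{A^2}2-\sum_i\frac{\Theta_i^2}{2x_i}\Big).$$
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_j\theta_jN^j$, where the $N^j$ are independent Poisson processes with rates $z_j\in]0,1[$, and let $X_s=B_s-\Gamma_s+As$. Then
$$\frac{q_x(-tx)}{p_x(-tx)}=e^{-x(tA+A^2/2)}\,\EE\exp\Big((t+A)\Gamma_x-\frac{\Gamma_x^2}{2x}\Big).$$
Cut $[0,1[$ into consecutive intervals of lengths $x_i$, and let $\Gamma^{(i)}$ be the increment of $\Gamma$ on the $i$-th one. By (\ref{basd}), independence and dominated convergence,
$$q_1(0)\frac{d\px_t}{d\pb_t}(\bx)=p_1(A)\,\EE\exp\Big((t+A)\Gamma_1-\sum_i\frac{(\Gamma^{(i)})^2}{2x_i}\Big).$$
On the other hand, $q_1(0)\px_t=\EE(p_1(A-\Gamma_1)\PP_t^\Delta)$ by (\ref{mixture}). Evaluate both expressions on a Borel set, multiply by $e^{z_1+\dots+z_J}$ and decompose according to $(N^1_1,\dots,N_1^J)$. We obtain two convergent power series in $(z_1,\dots,z_J)$ which agree on $]0,1[^J$. Their coefficients of $z_1\cdots z_J$ give
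$$p_1(0)\,\PP_t^\theta(d\bx)=p_1(A)\,e^{(t+A)A}\,\EE_\bx\exp\Big(-\sum_i\frac{\Theta_i^2}{2x_i}\Big)\,\pb_t(d\bx),$$
as claimed.
\end{proof}

Let $\QQ^\theta$ be the probability measure obtained by sampling $\bx$ from $\pb_t$, making the allocation, and weighting by $D_\theta$. Its expectation is written $\EE^\theta$. Under $\QQ^\theta$ the sequence $\bx$ has law $\PP_t^\theta$. For $a\ge0$ we set
$$w_i=(t+A)x_i-\Theta_i,\qquad e_a(x,w)=\exp\Big(\frac{aw}x-\frac{a^2}{2x}\Big),\qquad m(a)=\sum_ix_i\,e_a(x_i,w_i).$$
If one more term $a$ is thrown into the $i$-th fragment, $D_\theta$ is multiplied by $e^{a^2/2}e_a(x_i,w_i)$. So, for every bounded measurable $\varphi$,
\begin{equation}\label{add}
\PP_t^{(\theta,a)}(\varphi)=e^{a^2/2}\,\EE^\theta\big(m(a)\varphi(\bx)\big),\quad\mbox{and in particular}\quad\EE^\theta(m(a))=e^{-a^2/2}.
\end{equation}
If two more terms $a,a'$ are thrown into fragments $i$ and $k$, the factor is
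$$e^{(a+a')^2/2}e_a(x_i,w_i)e_{a'}(x_k,w_k)\ \mbox{ if } i\ne k,\qquad e^{(a+a')^2/2}e_{a+a'}(x_i,w_i)\ \mbox{ if } i=k.$$
Since $\QQ^{(\theta,a,a')}$ has mass 1, we obtain an exact formula for the second moments of $m$:
\begin{equation}\label{second}
\EE^\theta\big(m(a)m(a')\big)=e^{-(a+a')^2/2}+\EE^\theta\sum_ix_i^2\,(e_ae_{a'}-e_{a+a'})(x_i,w_i).
\end{equation}
Its right-hand side involves only the measure $\nu$ on $]0,1[\times\RR$ defined by $\int g\,d\nu=\EE^\theta\sum_ig(x_i,w_i)$, which we now compute.

\begin{lemma}\label{intensity}
Let $W_x=tx-\sum_j\theta_j(\un_{\{V_j\le x\}}-x)$. For every measurable $g\ge0$,
$$\int g\,d\nu=\int_0^1\frac{t\,dx}{x(1-x)}\,\EE\big(p_{x(1-x)}(W_x)\,g(x,W_x)\big).$$
\end{lemma}

\begin{proof}
Write $y=1-x$. By (\ref{sb}), a size-biased fragment has under $\pb_t$ the density $\frac typ_{xy}(tx)$. Given that it equals $x$, the other fragments divided by $y$ have law $\pb_{t/\sqrt y}$, again by (\ref{sb}). Each $\theta_j$ falls in the chosen fragment with probability $x$. Condition on the set of indices which do so, and let $u$ be the corresponding sum, so that the chosen fragment has $w=(t+A)x-u$. This variable is distributed as $W_x$.

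Apply Lemma \ref{finite} at time $t/\sqrt y$ to the remaining terms divided by $\sqrt y$. Since a density has mean 1, the conditional mean of $\exp(-\sum\Theta_i^2/2x_i)$, the sum being over the other fragments, is $\exp(-[t(A-u)+(A-u)^2/2]/y)$. It remains to observe that
$$-\frac{t^2x}{2y}+tA+\frac{A^2}2-\frac{u^2}{2x}-\frac{2t(A-u)+(A-u)^2}{2y}=-\frac{((t+A)x-u)^2}{2xy},$$
and to divide by $x$ in order to undo the size-biasing.
\end{proof}

We shall use two consequences of this lemma. For $g\ge0$ and $c\ge0$,
\begin{equation}\label{small}
\int_{x\le1/2}g\,d\nu\le C\int_0^{1/2}x^{-3/2}\,\EE\big(e^{-W_x^2/2x}g(x,W_x)\big)dx,
\end{equation}
\begin{equation}\label{large}
\int_{x>1/2}e^{c|w|}\,d\nu\le C,
\end{equation}
with constants depending only on $t$ and $c$. The first is immediate. For the second, at most one fragment exceeds $1/2$, so the region $|w|\le1$ contributes at most $e^c$. For the rest, $s^{-1}p_s(w)e^{c|w|}$ is bounded on $\{0<s\le1/4,\ |w|\ge1\}$.

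We need estimates which do not depend on $J$. Say that a sequence $\theta$ is \emph{$K$-admissible} if
$$\psi(\lambda):=\sum_j(e^{-\lambda\theta_j}-1+\lambda\theta_j)\le\frac{\lambda^2}8+K\lambda\qquad\mbox{for all }\lambda\ge0.$$
The function $e^{-u}-1+u$ is increasing and at most $\min(u,u^2/2)$ on $\RR_+$. Hence every nonnegative sequence in $\ell^2$ is $K$-admissible for some $K$, and the same $K$ works for all the sequences which it dominates term by term.

\begin{lemma}\label{estimates}
The following hold uniformly over the finite $K$-admissible sequences $\theta$.
\begin{enumerate}
\item For each $a>0$, $\EE^\theta(m(a)^2)$ is bounded, and $\QQ^\theta(m(a)\le\eta)\to0$ as $\eta\to0$.
\item For $0<a\le1/2$, we have $\EE^\theta(m'(a)^2)\le Ca\ln(1/a)$.
\item For $a,a'\in[0,1/2]$, we have $\|\PP_t^{(\theta,a)}-\PP_t^{(\theta,a')}\|_{TV}\le C\,|a^{5/4}-a'^{5/4}|$.
\end{enumerate}
The constants in the last two statements depend only on $t$ and $K$.
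\end{lemma}

\begin{proof}
For $\lambda\ge0$,
$$\EE(e^{\lambda W_x})=e^{\lambda tx}\prod_je^{\lambda\theta_jx}\big(1+x(e^{-\lambda\theta_j}-1)\big)\le e^{x(\lambda t+\psi(\lambda))}.$$
With $\lambda=2a/x$, this gives
\begin{equation}\label{expo}
\EE\big(e_a(x,W_x)^2\big)\le e^{2a(t+K)}e^{-a^2/2x}.
\end{equation}

1. By Jensen's inequality, $\EE^\theta(m(a)^2)\le\int xe_a^2\,d\nu$, which is bounded by (\ref{small}), (\ref{large}) and (\ref{expo}). Next, if $m(a)\le\eta$ then every term of $m(a)$ is at most $\eta$, so
$$\QQ^\theta(m(a)\le\eta)\le\int x\un_{\{xe_a\le\eta\}}\,d\nu.$$
By (\ref{small}) and (\ref{large}), $\int_{x\le\delta}x\,d\nu\le C\sqrt\delta$ for $\delta\le1/2$, and $\int x|w|\,d\nu\le C$. So the probability measures $x\,d\nu$ are uniformly tight on $]0,1]\times\RR$. The claim follows, since $xe_a$ is positive and continuous on this set.

2. We have $-A\le w_i\le(t+A)x_i$, so $e_a(x_i,w_i)\le e^{a(t+A)}e^{-a^2/2x_i}$. For fixed $\theta$, it follows that $e_a(x_i,w_i)$ and its derivatives in $a$ have deterministic bounds which are uniform in $i$ and locally uniform in $a>0$. We may thus apply $\partial_a\partial_{a'}$ to (\ref{second}) under the sums and the expectations. We use
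$$x\,\partial_ae_a=(w-a)e_a,\qquad x^2\partial_a^2e_a=((w-a)^2-x)e_a,$$
and then set $a'=a$. Since $\int xe_{2a}\,d\nu=e^{-2a^2}$ by (\ref{add}), the terms of order 1 cancel and we get
$$\EE^\theta(m'(a)^2)=4a^2e^{-2a^2}+\int g_a\,d\nu,\qquad g_a=(w-a)^2e_a^2-(w-2a)^2e_{2a}.$$
We bound the integral from above on three regions.

For $x\le a^2$, we use $g_a\le(w-a)^2e_a^2$ and $e^{-w^2/2x}(w-a)^2\le2x+2a^2\le4a^2$. By (\ref{small}) and (\ref{expo}), this region contributes at most
$$Ca^2\int_0^{a^2}x^{-3/2}e^{-a^2/2x}dx\le Ca.$$

For $x>a^2$, we use $e_a^2=e^{a^2/x}e_{2a}$ to write
$$g_a=e_{2a}\big[(w-a)^2(e^{a^2/x}-1)+2aw-3a^2\big]\le\tilde g_a:=e_{2a}\Big[\frac{2a^2(w-a)^2}x+2a|w|\Big].$$
Put $w=2a+u\sqrt x$. Then $e^{-w^2/2x}e_{2a}=e^{-u^2/2}$, while $|w|$ and $|w-a|$ are at most $(2+|u|)\sqrt x$. Hence $e^{-w^2/2x}\tilde g_a\le Ca\sqrt x$. By (\ref{small}), the region $a^2<x\le1/2$ contributes at most $Ca\int_{a^2}^{1/2}dx/x\le Ca\ln(1/a)$.

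Finally, $\tilde g_a\le Cae^{3|w|}$ for $x>1/2$, and this region contributes at most $Ca$ by (\ref{large}).

3. The function $M(a)=e^{a^2/2}m(a)$ is continuous on $[0,1/2]$ and of class $\mathcal C^1$ on $]0,1/2]$. By (\ref{add}) and the second statement,
$$\EE^\theta|M'(a)|\le a+C\sqrt{a\ln(1/a)}\le Ca^{1/4}.$$
By (\ref{add}) again, the total variation distance is at most $\EE^\theta|M(a)-M(a')|$, and we conclude by integration.
\end{proof}

\subsection{Comparison between extreme and L\'evy coalescents}

It is convenient to describe $F(t)$ without the Vervaat transform. For the periodic bridge $b$, with any $\sigma\ge0$, set
\begin{equation}\label{YS}
Y(s)=ts-b(s),\qquad S(s)=\sup_{-\infty<u\le s}Y(u),\qquad s\in\RR.
\end{equation}
The function $S$ is continuous and nondecreasing, and $S(s+1)=S(s)+t$. Moreover $S(s)<S(s_0)=Y(s_0)$ for $s<s_0$. So $F(t)$ is the ranked sequence of the lengths of the constancy intervals of $S$, counted modulo 1.

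\begin{lemma}\label{continuity}
For every nonnegative $\theta\in\ell^2$, $\PP_t^{(\theta_1,\dots,\theta_J)}$ converges weakly to $\PP_t^\theta$ as $J\to\infty$.
\end{lemma}

\begin{proof}
Fix rationals $r_1<r_2<r_3<r_4<r_1+1$, and a smooth 1-periodic function $\phi$ equal to 0 on $[r_1,r_2]$ and to 1 on $[r_3,r_4]$. Since $\phi-\phi(0)$ lies in the Cameron--Martin space of $\beta$, we can write $\beta=G(\phi-\phi(0))+\tilde\beta$, where $G$ is a nondegenerate Gaussian variable independent of $\tilde\beta$. It follows that a.s., for all such rationals,
\begin{equation}\label{distinct}
\sup_{[r_1,r_2]}Y\ne\sup_{[r_3,r_4]}Y.
\end{equation}
Let $]g,d[$ be a maximal constancy interval of $S$, and let $[g',d']\subset]g,d[$. As $d-g\le1$, we can choose such rationals with $r_1<g<r_2<r_3<g'$ and $d'<r_4<d$. The left-hand side of (\ref{distinct}) is then $S(g')$, so $\sup_{[g',d']}Y<S(g')$.

Let $Y^J$, $S^J$ and $F^J$ be obtained by truncating the series (\ref{bridge}). Then $Y^J\to Y$ and $S^J\to S$ uniformly a.s. Hence $S^J$ is constant on $[g',d']$ for large $J$. Two constancy intervals of $S$ which are distinct modulo 1 have levels which are distinct modulo $t$. So, for large $J$, they give rise in this way to constancy intervals of $S^J$ which are distinct modulo 1. We deduce that $\liminf_JF^J_i(t)\ge F_i(t)$ for every $i$. All these sequences have sum 1, so $F^J(t)\to F(t)$ in $\ell^1$.
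\end{proof}

\begin{prop}\label{perturb}
If $\theta,\theta'\in\ell^2$ are nonnegative and $\sum_j|\theta_j^{5/4}-\theta_j'^{5/4}|<\infty$, then $\PP_t^\theta\sim\PP_t^{\theta'}$.
\end{prop}

\begin{proof}
We first show that $\PP_t^{(a,\theta)}\sim\PP_t^\theta$ for every $a>0$. Let $\varphi:\mathcal S\to[0,1]$ be continuous. By (\ref{add}) and the first statement of Lemma \ref{estimates}, there are a constant $C$ and a function $r$ with $r(0+)=0$, not depending on $\varphi$, such that
$$\PP_t^{(a,\theta)}(\varphi)\le C\,\PP_t^\theta(\varphi)^{1/2},\qquad\PP_t^\theta(\varphi)\le r(\eta)+\eta^{-1}\PP_t^{(a,\theta)}(\varphi)\quad(\eta>0)$$
hold with $\theta$ replaced by any of its truncations. By Lemma \ref{continuity} they hold for $\theta$ itself. They extend to Borel functions $\varphi$ by approximation in $L^1(\PP_t^\theta+\PP_t^{(a,\theta)})$, and the equivalence follows. Thus a change of finitely many terms of $\theta$ gives an equivalent law.

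In particular $\PP_t^{\theta^{n}}\sim\PP_t^\theta$, where $\theta^n=(\theta_1',\dots,\theta_n',\theta_{n+1},\theta_{n+2},\dots)$. Choose $K$ such that $(\theta_j\vee\theta_j')_{j\ge1}$ is $K$-admissible, and $n$ so large that $\theta_j\vee\theta'_j\le1/2$ for $j>n$. Truncate $\theta^n$ and $\theta'$ at rank $J$, and go from one to the other by changing one term at a time. We apply the third statement of Lemma \ref{estimates} at each step, and then let $J\to\infty$. As the total variation distance is lower semicontinuous under weak convergence, we get
$$\|\PP_t^{\theta^n}-\PP_t^{\theta'}\|_{TV}\le C\sum_{j>n}|\theta_j^{5/4}-\theta_j'^{5/4}|.$$
The right-hand side tends to 0, so every $\PP_t^\theta$-null set is $\PP_t^{\theta'}$-null. The converse holds by symmetry.
\end{proof}

\begin{cor}\label{poisson}
Let $X$ be the centered L\'evy process such that $\px$ has the same characteristics as $\PP^\theta$. Then $\px_t\sim\PP_t^\theta$.
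\end{cor}

\begin{proof}
Take $\theta$ ranked, and let $\Delta$ be as in (\ref{mixture}). The number $n(a)$ of terms of $\Delta$ larger than $a$ is a Poisson variable with mean $\Lb(a)$. This mean is at most $\|\theta\|_2^2/a^2$, and vanishes for $a\ge\theta_1$. Since both sequences are ranked,
$$\EE\sum_j|\Delta_j^{5/4}-\theta_j^{5/4}|=\frac54\int_0^\infty a^{1/4}\,\EE|n(a)-\Lb(a)|\,da\le\frac54\,\|\theta\|_2\int_0^{\theta_1}a^{-3/4}da<\infty.$$
By Proposition \ref{perturb}, $\PP_t^\Delta\sim\PP_t^\theta$ a.s. We conclude with (\ref{mixture}).
\end{proof}

\subsection{The Brownian coefficient}\label{sigma}

It remains to see that $\sigma$ can be read from $F(t)$. As in the remark of \cite{Ba} on multiples of Brownian motion, we look at the small fragments. Set $R_\delta=\sum_i(x_i\wedge\delta)$.

\begin{lemma}\label{read}
Let $\PP$ be as in Theorem \ref{main}. If $\sigma>0$, then $R_\delta/\sqrt\delta\to\sqrt{8/\pi}\;t/\sigma$ as $\delta\to0$, $\PP_t$-a.s. If $\sigma=0$, then $\limsup_{\delta\to0}R_\delta/\sqrt\delta=\infty$, $\PP_t$-a.s.
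\end{lemma}

\begin{proof}
Suppose $\sigma>0$. By scaling and Corollary \ref{poisson}, we may assume that $\sigma=1$ and $\PP=\px$. Let $N(z)$ be the number of points larger than $z$. By (\ref{rho}) and the law of large numbers, $N(z)\sim2t/\sqrt{2\pi z}$ $\Pi_{\rho_X}$-a.s. The same holds $\px_t$-a.s.\ by Lemma \ref{rep}, and $R_\delta=\int_0^\delta N(z)dz$.

Suppose now $\sigma=0$, and recall (\ref{YS}). The function $s\mapsto S(s+\delta)-S(s)$ has integral $t\delta$ over $[0,1]$, and it is nonzero on a subset of $[0,1]$ of measure $R_\delta$. By the Cauchy--Schwarz inequality,
$$t^2\delta^2\le R_\delta I_\delta,\qquad\mbox{where } I_\delta=\int_0^1(S(s+\delta)-S(s))^2ds.$$
So it suffices to show that $\EE(I_\delta)=o(\delta^{3/2})$ along $\delta=1/(2n)$.

Let $\overline Y(s)=\sup_{[0,s]}Y$ and $\tau_y=\inf\{s\ge0:Y(s)>y\}$. For $s\ge0$ we have $S(s)=S(0)\vee\overline Y(s)$, so the increments of $S$ are at most those of $\overline Y$. Since $b$ has stationary increments,
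$$n\,\EE(I_\delta)\le\EE\sum_{k=0}^{n-1}\big(\overline Y((k+1)\delta)-\overline Y(k\delta)\big)^2.$$
The $k$-th square equals $2\int(\overline Y((k+1)\delta)-y)\,dy$, where $y$ runs from $\overline Y(k\delta)$ to $\overline Y((k+1)\delta)$. For such $y$ we have $k\delta\le\tau_y\le(k+1)\delta$, and $Y(\tau_y)=y$ because $Y$ has no positive jumps. Therefore
\begin{equation}\label{ladder}
n\,\EE(I_\delta)\le2\int_0^\infty\EE\Big(\un_{\{\tau_y<1/2\}}\sup_{\tau_y\le s\le(\tau_y+\delta)\wedge1/2}(Y(s)-Y(\tau_y))\Big)dy.
\end{equation}
On $[0,1/2]$, the processes $U_j(s)=\un_{\{V_j\le s\}}-\int_0^{s\wedge V_j}\frac{du}{1-u}$ are orthogonal martingales in their joint natural filtration, with $d\langle U_j\rangle_s\le2\,ds$, and
$$Y(s)=ts+\int_0^s\frac{b(u)}{1-u}\,du-\sum_j\theta_jU_j(s).$$
The process $b(s)/(1-s)$ is also a square integrable martingale there, so $b^*=\sup_{[0,1/2]}|b|$ is in $L^2$. Fix $J$. The increment of $Y$ in (\ref{ladder}) is at most
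$$\delta\Big(t+2b^*+2\sum_{j\le J}\theta_j\Big)+\Big|\sum_{j>J}\theta_j(U_j(s)-U_j(\tau_y))\Big|.$$
By Doob's inequality, the supremum of the last term has conditional mean at most $2(2\delta\sum_{j>J}\theta_j^2)^{1/2}$ given the past at time $\tau_y$. Moreover $\int_0^\infty\un_{\{\tau_y<1/2\}}dy\le t+b^*$. We get
$$n\,\EE(I_\delta)\le C_J\,\delta+C\Big(\delta\sum_{j>J}\theta_j^2\Big)^{1/2},$$
where $C$ does not depend on $J$. Divide by $\sqrt\delta$, let $n\to\infty$ and then $J\to\infty$.
\end{proof}

We can now complete the proof of Theorem \ref{main}. If $\sigma\ne\sigma'$, the two laws are singular by Lemma \ref{read}. If $\sigma=\sigma'>0$, we divide the processes and the time $t$ by $\sigma$. This multiplies both functions $\kappa$ by $\sigma$ and brings us to the case $\sigma=1$. By Corollary \ref{poisson}, we may then replace each extreme law by a L\'evy law with the same characteristics, and Proposition \ref{levy} applies. The last form of (\ref{testB}) comes from the identity
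$$\int_0^\infty a^2\,\Lb(a)^2da=\frac13\sum_j(2j-1)\theta_j^3\qquad\mbox{for }\Lambda=\sum_{j:\theta_j>0}\delta_{\theta_j}.$$

\section{Mixtures of extreme coalescents}

We now consider an arbitrary mixture $\PP^\mu=\int\PP^{\sigma,\theta}\mu(d\sigma,d\theta)$. By Theorem \ref{main}, $\PP^\mu\sim\pb$ on every $\mathcal F_t$ as soon as $\sigma=1$ and $\sum_jj\theta_j^3<\infty$ $\mu$-a.s. The converse is false, because the sets which separate the laws $\PP^{1,\theta}$ from $\pb$ depend on $\theta$. However, mixing can improve on the critical decay $j^{-2/3}$ only by an iterated logarithm. Set
$$\ell(\theta)=\limsup_{j\to\infty}\frac{j^{2/3}\,\theta_j}{(\ln\ln j)^{1/3}}.$$

\subsection{A necessary condition for absolute continuity}

\begin{prop}\label{necessary}
If $\PP^\mu\ll\pb$ on $\mathcal F_t$ for some $t>0$, then $\sigma=1$ and $\ell(\theta)<\infty$, $\mu$-a.s.
\end{prop}

\begin{proof}
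Lemma \ref{read} gives $\sigma=1$ $\mu$-a.s. Let $\chi(z)=z^{-1/4}(\ln\ln(1/z))^{1/2}$. By (\ref{rho}) and the law of the iterated logarithm for the Poisson process, the number of points larger than $z$ satisfies
$$N(z)=\frac{2t}{\sqrt{2\pi z}}-\frac t{\sqrt{2\pi}}\int_z^1\gamma_\Lambda(s)s^{-3/2}ds+O(\chi(z))\qquad\mbox{as }z\to0,$$
$\Pi_{\rho_X}$-a.s. By Lemma \ref{rep} and Corollary \ref{poisson}, this also holds $\PP^\theta_t$-a.s., with the measure $\Lambda$ associated with $\theta$.

In particular, the event $\{N(z)=2t/\sqrt{2\pi z}+O(\chi(z))\}$ carries $\pb_t$. Hence it carries $\PP_t^\theta$ for $\mu$-almost every $\theta$, and for such $\theta$ the integral above is $O(\chi(z))$. Keeping only the range $[z,2z]$ and using Lemma \ref{gamma}, we get $v(z)=O(\sqrt z\,\chi(z))$. Now $v(\theta_j^2)\ge j\theta_j^2$. So, for large $j$, either $\theta_j\le1/j$ or $j\theta_j^{3/2}\le C(\ln\ln j)^{1/2}$. This gives $\ell(\theta)<\infty$.
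\end{proof}

\subsection{An equivalent mixture of singular laws}

Note that $\sum_jj\theta_j^3<\infty$ forces $j^{2/3}\theta_j\to0$, as one sees by summing over the indices between $j/2$ and $j$. The next result therefore shows both that Proposition \ref{necessary} is sharp and that singularity can be lost by mixing.

\begin{prop}\label{example}
For every $t>0$, there is a probability measure $\mu$ such that $\PP^\mu\sim\pb$ on $\mathcal F_t$ and $\ell(\theta)>0$ $\mu$-a.s. There is also a probability measure $\mu$ such that, on every $\mathcal F_t$ with $t>0$, $\PP^\mu$ is equivalent to $\pb$ while $\mu$-almost all the laws $\PP^{\sigma,\theta}$ are singular to $\pb$.
\end{prop}

\begin{proof}
For $k\ge1$, let $h_k=1+\lfloor\sqrt{\ln k/(28t)}\rfloor$ for the first statement, and $h_k=1$ for the second. Set
$$a_k=4^{-k^2},\qquad n_k=h_ka_k^{-3/2},\qquad I_k=\,]a_ka_{k+1},a_{k-1}a_k].$$
Let $\omega_k$ be independent Bernoulli variables with means $1/k$. Let $\theta(\omega)$ be the ranked sequence made of $\omega_kn_k$ copies of $a_k$ for each $k$, which is in $\ell^2$, and let $\mu$ be the law of $(1,\theta(\omega))$. Almost surely $\omega_k=1$ infinitely often, and for these $k$ we have $n_k^{2/3}\theta_{n_k}\ge h_k^{2/3}$. So $\sum_jj\theta_j^3=\infty$ in both cases. Since $\ln\ln n_k\sim2\ln k$, we also have $\ell(\theta)>0$ in the first case. It remains to prove that $\PP_t^\mu\sim\pb_t$.

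Let $\gamma_\omega$ and $\rho_\omega$ be the functions $\gamma_\Lambda$ and $\rho_X$ of the centered L\'evy process attached to $\theta(\omega)$. By Corollary \ref{poisson} and Lemma \ref{rep}, it is enough to show that $\EE(\Pi_{\rho_\omega})\sim\Pi_{\rho_B}$. Let $\gamma_k$ be the function $\gamma_\Lambda$ for $\Lambda=n_k\delta_{a_k}$. As in the proof of Lemma \ref{gamma}, $1-\gamma_k(z)=\EE(\phi_k)$ and, for fixed $\omega$, $1-\gamma_\omega(z)=\EE(\prod_k\phi_k^{\omega_k})$, where
$$\phi_k=\exp\Big(zn_k\big(e^{iGa_k/\sqrt z}-1-iGa_k/\sqrt z\big)\Big).$$
We have $|\phi_k|\le1$ and $\EE|1-\phi_k|\le2u_k(z)$, where $u_k(z)=n_k\min(a_k^2,a_k\sqrt z)$. The intervals $I_k$ are disjoint, so
$$\gamma_k\le2u_k,\qquad\Big|\gamma_\omega-\sum_k\omega_k\gamma_k\un_{I_k}\Big|\le2\sum_ku_k\un_{I_k^c}.$$
Direct integration gives
$$\int_0^\infty u_k(z)^2z^{-3/2}dz=4h_k^2,\qquad\int_{I_k^c}u_k(z)^2z^{-3/2}dz=5h_k^2\,4^{-k}.$$
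By Minkowski's inequality, $\sum_ku_k\un_{I_k^c}$ belongs to $L^2(z^{-3/2}dz)$. In view of (\ref{rho}), the positive function $\tilde\rho_\omega=\rho_B\,(1-\sum_k\omega_k\gamma_k\un_{I_k})$ thus satisfies
$$\int_0^1(\sqrt{\rho_\omega}-\sqrt{\tilde\rho_\omega})^2dz\le\int_0^1\frac{(\rho_\omega-\tilde\rho_\omega)^2}{\rho_\omega}\,dz<\infty.$$
So $\Pi_{\rho_\omega}\sim\Pi_{\tilde\rho_\omega}$ for every $\omega$.

Under $\EE(\Pi_{\tilde\rho_\omega})$, the restrictions of the configuration to the sets $I_k$ and to the complement of their union are independent. The last one has the same law as under $\Pi_{\rho_B}$. The law of the $k$-th one has density $f_k=1+(H_k-1)/k>0$ with respect to its law under $\Pi_{\rho_B}$, where $H_k$ is the likelihood ratio between the intensities $\rho_B(1-\gamma_k)$ and $\rho_B$ on $I_k$. We have
$$\Pi_{\rho_B}(H_k^2)=\exp\Big(\int_{I_k}\gamma_k^2\,\rho_B\,dz\Big)\le e^{7th_k^2}\le e^{14t}\sqrt k.$$
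Hence
$$\sum_k\Pi_{\rho_B}\big((1-\sqrt{f_k})^2\big)\le\sum_k\Pi_{\rho_B}\big((1-f_k)^2\big)\le e^{14t}\sum_kk^{-3/2}<\infty,$$
and Kakutani's theorem gives $\EE(\Pi_{\tilde\rho_\omega})\sim\Pi_{\rho_B}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AP98}
D.~Aldous and J.~Pitman.
\newblock The standard additive coalescent.
\newblock {\em Ann. Probab.}, 26(4):1703--1726, 1998.

\bibitem{AP00}
D.~Aldous and J.~Pitman.
\newblock Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent.
\newblock {\em Probab. Theory Related Fields}, 118(4):455--482, 2000.

\bibitem{Ba}
A.-L. Basdevant.
\newblock On the equivalence of some eternal additive coalescents.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 44(6):1020--1037, 2008. We follow the version arXiv:math/0611523.

\bibitem{Be}
J.~Bertoin.
\newblock Eternal additive coalescents and certain bridges with exchangeable increments.
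\newblock {\em Ann. Probab.}, 29(1):344--360, 2001.

\bibitem{EP}
S.~N. Evans and J.~Pitman.
\newblock Construction of Markovian coalescents.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 34(3):339--383, 1998.

\bibitem{Kak}
S.~Kakutani.
\newblock On equivalence of infinite product measures.
\newblock {\em Ann. of Math.}, 49:214--224, 1948.

\bibitem{Kal}
O.~Kallenberg.
\newblock Canonical representations and convergence criteria for processes with interchangeable increments.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 27:23--36, 1973.

\bibitem{Mi}
G.~Miermont.
\newblock Ordered additive coalescent and fragmentations associated to L\'evy processes with no positive jumps.
\newblock {\em Electron. J. Probab.}, 6(14):1--33, 2001.

\bibitem{PPY}
M.~Perman, J.~Pitman, and M.~Yor.
\newblock Size-biased sampling of Poisson point processes and excursions.
\newblock {\em Probab. Theory Related Fields}, 92(1):21--39, 1992.

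\bibitem{Sa}
K.~Sato.
\newblock {\em L\'evy Processes and Infinitely Divisible Distributions}.
\newblock Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
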